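\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\eps{\varepsilon}
\def\p{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{\bf Sharp relaxation rates for scalar nonconvex variational problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the regularized minima of a scalar nonconvex integral functional approach the relaxed minimum. The integrand $L(x,v,\nabla v)$ is only required to be of class $C^\alpha$, $1\le\alpha\le2$, and to admit a minimizing sequence with bounded gradients. We prove that a second-gradient penalty with length scale $\eps$, or a finite element discretization with mesh size $\eps$, raises the minimum by at most $C\eps^{\alpha/(\alpha+2)}$. This order is optimal over the class in every dimension $d\ge2$. For $d\ge3$, the exponent $1/2$ is attained by a quartic polynomial, so that the Kohn--M\"uller exponent $2/3$ is not universal for smooth scalar problems. Applications to variable wells and to the double-well problem with a force are included.
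\end{abstract}

\section{Introduction}

Nonconvex variational problems are a standard model for the formation of microstructure \cite{BJ,Mu99}. In the scalar case, they take the following form: Given a domain $\Omega\subset\R^d$ and boundary data $g$,
\begin{equation}\label{P}
\left\{
\begin{aligned}
&\textrm{minimize}\quad I(v):=\int_\Omega L(x,v,\nabla v)\,dx,\\
&\textrm{subject to}\quad v\in\A:=\{v\in W^{1,\infty}(\Omega)\mid v=g \textrm{ on }\p\Omega\}.
\end{aligned}
\right.
\end{equation}
No convexity is imposed on $L$. The infimum $I_0$ of \eqref{P} is then typically not attained, since minimizing sequences oscillate on ever finer scales. In models and in computations, these oscillations are limited by a sharp interface energy, by a diffuse interface energy, or by a mesh. This leads to the values
\begin{equation}\label{m}
\begin{aligned}
m_1(\eps)&:=\inf_{v\in\A}\big\{I(v)+\eps|D^2v|(\Omega)\big\},\\
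m_2(\eps)&:=\inf_{v\in\A}\big\{I(v)+\eps^2\|D^2v\|^2_{L^2(\Omega)}\big\},\\
m_3(\eps)&:=\inf_{v\in\A_\eps}I(v).
\end{aligned}
\end{equation}
Here, $\A_\eps$ consists of the continuous piecewise affine functions on a triangulation with mesh size $\eps$ that agree with $g$ at the boundary nodes. Relaxation theory identifies $I_0$ with the minimum of a convexified problem (see \cite[Chapter X]{ET}, and \cite{BH} for recent results), but it gives no information on the size of $m_i(\eps)-I_0$.

Sharp orders are known for particular integrands. The classical examples are the $\eps^{2/3}$ laws of M\"uller \cite{Mu93} in one dimension and of Kohn and M\"uller \cite{KM} for two wells in the plane. For finite elements, upper bounds for scalar multi-well problems go back to Chipot \cite{Ch} (cf.\ \cite{CCK}), and matching bounds for two wells are due to Chipot and M\"uller \cite{CM}. Upper estimates for non-affine boundary values were obtained by Chipot and Elfanni \cite{CE}, and for integrands $L(x,\nabla v)$ by Brighi and Chipot \cite{BC}. The latter two papers are the closest to our setting. Recent work has produced many scaling laws for vectorial problems with finitely many constant wells and affine boundary data; see \cite{RTTZ,HMR} and the references therein. To our knowledge, the optimal order for the general scalar problem \eqref{P} has remained open. The difficulty is that neither the relaxed minimizer nor its microstructure need be regular: the wells in use, their volume fractions, and the direction of lamination may all vary arbitrarily with $x$.

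We solve this problem for integrands of class $C^\alpha$, $1\le\alpha\le2$, that admit a minimizing sequence with bounded gradients. Theorem \ref{upper} shows that
\[
m_i(\eps)-I_0\le C\eps^{\frac{\alpha}{\alpha+2}},\qquad i=1,2,3,
\]
with no assumption on the wells and no further regularity of the relaxed minimizer. Theorem \ref{lower} shows that the exponent cannot be improved in any dimension $d\ge2$. The worst-case order is therefore $1/3$ for Lipschitz integrands and $1/2$ for $C^{1,1}$ integrands. If $d\ge3$, even analyticity does not improve the order $1/2$.

The proof of the upper bound has two parts. First, we average the gradient distribution of an almost minimizer and cover the domain by convex caps that reproduce the averaged distribution. The caps come from the theory of moment measures \cite{CK}. They play the role of the pyramids in \cite{Ch,Ce,Fr}, and their shapes vary slowly in the sense of H\"ormander \cite[Section 1.4]{Ho}. Overlaps of the caps distort the volume fractions by a bounded factor. Second, we use minimality to show that such a distortion is harmless. This rests on calibrations in the $(x,v)$-space \cite{ABD,BF,KR}, combined with an average over perturbations of the graph that is reminiscent of Krylov's shaking of the coefficients \cite{Kr}.

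The next subsection collects the tools that we need. Section \ref{sec:main} states the assumptions and the two theorems, which are proved in Sections \ref{sec:up} and \ref{sec:low}. Section \ref{sec:app} contains two applications, and the appendix constructs the calibrations.

\subsection{Preliminaries}

Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain, $d\ge2$, and
\[
\delta(x):=\dist(x,\R^d\setminus\Omega).
\]
We recall that $|\{x\in\Omega\mid\delta(x)<t\}|\le Ct$, so that $\delta^{-\beta}\in L^1(\Omega)$ for $\beta<1$. Functions in $\A$ are extended by $g$ outside $\Omega$. We write $a\sim b$ if $a/b$ is bounded from above and below by positive constants. For $\alpha=1$, the symbol $C^\alpha$ stands for $C^{0,1}$, and for $1<\alpha\le2$ it stands for $C^{1,\alpha-1}$. In both cases, $f\in C^\alpha$ implies
\begin{equation}\label{second}
|f(z+h)+f(z-h)-2f(z)|\le C|h|^\alpha .
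\end{equation}
The first lemma is the scalar case of the characterization of gradient Young measures.

\begin{Lemma}[see \cite{KP,Mu99}]\label{KP}
Let $L$ be continuous and $w\in\A$. Let $(\nu_x)_{x\in\Omega}$ be a measurable family of probability measures, supported in a fixed ball, such that $\nu_x$ has barycenter $\nabla w(x)$ for a.e.\ $x$. Then there is a sequence $w_n\in\A$, bounded in $W^{1,\infty}(\Omega)$, with
\[
I(w_n)\to\int_\Omega\int L(x,w(x),\xi)\,d\nu_x(\xi)\,dx.
\]
\end{Lemma}

The next lemma provides the caps.

\begin{Lemma}\label{cap}
There are constants $a\in(0,1)$ and $A\ge1$, depending only on $d$, with the following property. Let $\nu$ be a compactly supported probability measure on $\R^d$ that has barycenter $0$ and is not supported in a hyperplane. Let $\mathbb B$ be the unit ball of the norm $\|h\|:=\int|\xi\cdot h|\,d\nu(\xi)$. Then there is a convex function $\phi:\R^d\to\R$ such that
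\begin{equation}\label{cap1}
\phi(h)\ge a\|h\|-A\quad\forall\,h\in\R^d,\qquad \phi(h)\le A\quad\textrm{if }\|h\|\le a,
\end{equation}
and, for all Borel functions $F\ge0$,
\begin{equation}\label{cap2}
\int_{\R^d}F(\nabla\phi)\,e^{-\phi}\,dh=|\mathbb B|\int F\,d\nu .
\end{equation}
\end{Lemma}

\begin{proof}
By \cite[Theorem 2]{CK}, there is a lower semicontinuous convex function $\psi:\R^d\to\R\cup\{+\infty\}$, whose points of discontinuity form an $\mathcal H^{d-1}$-null set, such that $\nabla\psi$ pushes $e^{-\psi}dh$ forward to $\nu$. Since $\nabla\psi$ is bounded, $\psi$ would be discontinuous at every boundary point of $\{\psi<\infty\}$. Hence $\psi$ is finite everywhere.

The assertion is invariant under linear changes of variables, and we are free to translate $\psi$. We may thus assume that the log-concave probability density $f=e^{-\psi}$ has mean zero and identity covariance. By \cite[Theorem 5.14]{LV}, it then satisfies $f\le C$ on $\R^d$ and $f\ge c$ on $B(0,c)$, with constants depending only on $d$. Together with log-concavity and $\int f=1$, this gives $f(h)\le Ce^{-c|h|}$. For a unit vector $h$, it follows that
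\[
\|h\|=\int_{\R^d}|\p_hf|=2\int_{h^\perp}\max_{t\in\R}f(z+th)\,dz\sim1 .
\]
In particular, $|\mathbb B|\sim1$, and $\phi:=\psi-\log|\mathbb B|$ satisfies \eqref{cap1} and \eqref{cap2}.
\end{proof}

\section{Main results}\label{sec:main}

We work under two assumptions.

\begin{Assumption}[Smoothness]\label{A1}
It holds that $g\in W^{2,\infty}(\R^d)$ and $L\in C^\alpha_{\rm loc}(\R^d\times\R\times\R^d)$ for some $\alpha\in[1,2]$.
\end{Assumption}

\begin{Assumption}[Bounded gradients]\label{A2}
There is a constant $M\ge\max\{1,\|\nabla g\|_\infty\}$ such that \eqref{P} has a minimizing sequence with $\|\nabla v_n\|_\infty\le M$.
\end{Assumption}

The second assumption can be checked on the relaxed problem. Let $L^{**}$ denote the convex envelope of $L(x,t,\xi)$ with respect to $\xi$.

\begin{Lemma}\label{crit}
Let $L$ be continuous, and let $L(x,t,\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$, uniformly for bounded $(x,t)$. If $\int_\Omega L^{**}(x,v,\nabla v)\,dx$ attains its minimum over $\A$, then this minimum equals $I_0$, and Assumption \ref{A2} holds.
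\end{Lemma}

\begin{proof}
Let $u$ be a minimizer. The supporting affine functions of $L^{**}(x,u(x),\cdot)$ at $\nabla u(x)$ have uniformly bounded slopes. By superlinearity, they touch $L(x,u(x),\cdot)$ only within a fixed ball, and $\nabla u(x)$ lies in the convex hull of the contact set. A measurable selection yields measures $\nu_x$ as in Lemma \ref{KP} with $\int L(x,u,\xi)\,d\nu_x=L^{**}(x,u,\nabla u)$. Since $L\ge L^{**}$, the sequence in that lemma is minimizing.
\end{proof}

Whenever $m_3$ appears, $\Omega$ is understood to be polyhedral and the triangulations to be conforming and uniformly shape regular. Our first theorem is a quantitative form of the relaxation theorem.

\begin{Theorem}\label{upper}
Let Assumptions \ref{A1} and \ref{A2} hold. Then there are constants $R,s_0,C>0$ such that the following assertions hold:
\begin{enumerate}
\item[\rm(i)] For every $s\in(0,s_0]$, there is $w\in\A$ with $\|\nabla w\|_\infty\le R$, $w=g$ on $\{\delta\le2s^2\}$, and
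\begin{equation}\label{core}
I(w)\le I_0+Cs^\alpha,\qquad |D^2w|(\Omega)\le Cs^{-2}.
\end{equation}
\item[\rm(ii)] For $0<\eps\le s_0^{\alpha+2}$ and $i=1,2,3$,
\begin{equation}\label{rate}
m_i(\eps)\le I_0+C\eps^{\frac\alpha{\alpha+2}} .
\end{equation}
\end{enumerate}
The constants $R$ and $s_0$ depend only on $\Omega$, $g$, $M$, and the shape regularity. The constant $C$ depends in addition on a bound for the $C^\alpha$-norm of $L$ on the ball of radius $R$ in $\R^{2d+1}$.
\end{Theorem}

To state the converse, we fix a smooth function $\psi:\R\to[-1,1]$ with $\psi(t)=0$ for $|t|\le\frac14$ and $\psi(t)=\pm1$ for $\pm t\ge\frac34$, and we set $b(t):=\max\{\sin t,0\}^2$. For $d\ge3$, let
\begin{equation}\label{ex1}
L^{\rm tw}(x,\xi):=(\xi_1^2-1)^2+|\xi_2|^\alpha+|\xi_3+x_2\xi_1|^\alpha+\sum_{i\ge4}|\xi_i|^\alpha .
\end{equation}
Its two wells $\pm(e_1-x_2e_3)$ are normal to a twisted, non-integrable field of hyperplanes. For $d\ge2$ and $0<\ell\le1$, let
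\begin{equation}\label{ex2}
\begin{aligned}
L^\ell(x,\xi):={}&\xi_1^2(\xi_1^2-1)^2+\sum_{i\ge2}|\xi_i|^\alpha\\
&+\ell^\alpha\Big[b\big(\tfrac{x_2}\ell\big)\psi(\xi_1)^2+b\big(-\tfrac{x_2}\ell\big)\big(1-\psi(\xi_1)^2\big)\Big].
\end{aligned}
\end{equation}
This integrand favors the well $0$ and the pair of wells $\pm e_1$ in alternating strips. The family $\{L^\ell\}$ is bounded in $C^\alpha_{\rm loc}$.

\begin{Theorem}\label{lower}
Let $0\in\Omega$, $g=0$, and $\alpha\in[1,2]$. For $i=3$, suppose that the triangulations are quasi-uniform and that their unit face normals belong to a fixed finite set not containing $\pm e_1$. Consider either of the following cases:
\begin{enumerate}
\item[\rm(i)] $d\ge3$ and $L=L^{\rm tw}$.
\item[\rm(ii)] $d\ge2$ and $L=L^\ell$ with $\ell=\eps^{1/(\alpha+2)}$.
\end{enumerate}
Then $I_0=0$, Assumption \ref{A2} holds with $M=M(\Omega)$, and there is a constant $c>0$, independent of $\eps$, such that
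\[
m_i(\eps)\ge c\,\eps^{\frac\alpha{\alpha+2}},\qquad i=1,2,3,
\]
for all sufficiently small $\eps$.
\end{Theorem}

\begin{Remark}
By the two theorems, the supremum of $m_i(\eps)-I_0$ over all integrands that satisfy Assumption \ref{A2} and a $C^\alpha$-bound, with fixed and sufficiently large constants, is of exact order $\eps^{\alpha/(\alpha+2)}$ for every $d\ge2$. For $d\ge3$, one integrand realizes this order for all $\eps$, and it is a quartic polynomial if $\alpha=2$. For $d=2$, our extremal integrand depends on $\eps$. We do not decide whether a fixed $C^\infty$ integrand in the plane can have an order below $2/3$.
\end{Remark}

\section{Proof of Theorem \ref{upper}}\label{sec:up}

Let $s>0$ be small. By Assumption \ref{A2}, we can fix
\[
u\in\A\quad\textrm{with}\quad\|\nabla u\|_\infty\le M,\qquad I(u)\le I_0+s^2 .
\]
The letters $C$ and $c$ denote positive constants that are independent of $s$ and $u$. They depend on $L$ only in estimates that involve energies. We will use the following lemma, which is proved in the appendix.

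\begin{Lemma}\label{calib}
Let $R_0\ge\|g\|_\infty+M(1+\operatorname{diam}\Omega)$ and $\gamma>0$. There are a number $I_*\in[I_0-\gamma,I_0]$ and a continuous function $E(x,t,\xi)$ such that $E-L$ is affine in $\xi$,
\[
E\ge0\quad\textrm{on }K:=\overline\Omega\times[-R_0,R_0]\times\overline{B(0,R_0)},
\]
and
\begin{equation}\label{cal}
\int_\Omega E(x,w,\nabla w)\,dx=I(w)-I_*\quad\forall\,w\in\A .
\end{equation}
\end{Lemma}

We apply it with $\gamma=s^2$ and with $R_0=R_0(\Omega,g,M)$ so large that all arguments $(X,\xi)$, $X=(x,t)$, of $E$ below belong to $K$ and satisfy $|\xi|\le R_0/3$. We have no control of $E$ as a function of $X$. However, the second differences of $E$ in $\xi$ are those of $L$. Hence \eqref{second} and $E(X,2\xi-\xi')\ge0$ give
\begin{equation}\label{gl}
E(X,\xi')\le2E(X,\xi)+C|\xi-\xi'|^\alpha .
\end{equation}

\smallskip\noindent
{\bf Step 1}. We show that $E$ is small, on average, near the graph of $u$. Let $w\in\A$ with $\|\nabla w\|_\infty\le2M$, and let $\zeta=(\omega,\lambda)\in\R^d\times\R$ with $|\zeta|\le\frac12$. The map $\Phi_\omega(x):=x+\delta(x)\omega$ is a bi-Lipschitz homeomorphism of $\R^d$ that is the identity outside $\Omega$. Its Jacobian $1+\omega\cdot\nabla\delta$ lies in $[\frac12,\frac32]$. We define $w^\zeta\in\A$ by $w^\zeta\circ\Phi_\omega=w+\lambda\delta$. Then
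\begin{gather*}
(\nabla w^\zeta)\circ\Phi_\omega=(\mathrm{Id}+\nabla\delta\otimes\omega)^{-1}(\nabla w+\lambda\nabla\delta)=:\Xi,\qquad|\Xi-\nabla w|\le C|\zeta|,\\
I(w^\zeta)=\int_\Omega L\big((x,w)+\delta\zeta,\Xi\big)(1+\omega\cdot\nabla\delta)\,dx .
\end{gather*}
The last integrand is of class $C^\alpha$ in $\zeta$, uniformly in $x$. Therefore,
\begin{equation}\label{sym}
|I(w^\zeta)+I(w^{-\zeta})-2I(w)|\le C|\zeta|^\alpha .
\end{equation}
Let us set
\[
\E_w(\zeta):=\int_\Omega E\big((x,w(x))+\delta(x)\zeta,\nabla w(x)\big)\,dx .
\]
The same change of variables in \eqref{cal}, together with \eqref{gl}, yields
\begin{equation}\label{both}
\E_w(\zeta)\le4\big(I(w^\zeta)-I_*\big)+C|\zeta|^\alpha,\qquad
I(w^\zeta)-I_*\le3\E_w(\zeta)+C|\zeta|^\alpha .
\end{equation}
Since $I(u^{-\zeta})\ge I_*$ and $I(u)\le I_*+2s^2$, we obtain from \eqref{sym} and the first inequality in \eqref{both} that
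\begin{equation}\label{Eu}
\E_u(\zeta)\le C(s+|\zeta|)^\alpha\quad\forall\,|\zeta|\le\tfrac12 .
\end{equation}
Averaging \eqref{sym} and the second inequality in \eqref{both} over $|\zeta|<s$ gives
\begin{equation}\label{Ew}
I(w)-I_0\le3\fint_{|\zeta|<s}\E_w(\zeta)\,d\zeta+Cs^\alpha .
\end{equation}

\smallskip\noindent
{\bf Step 2}. We average $u$ and its gradient distribution. Let $\kappa:=1/(16M)$ and
\[
\rho(\omega):=c_s\max\{e^{-|\omega|/s}-e^{-\kappa/s},0\},\qquad
k(x,z):=\delta(x)^{-d}\rho\Big(\frac{z-x}{\delta(x)}\Big),
\]
where $c_s\sim s^{-d}$ is chosen such that $\int\rho=1$. For $x\in\Omega$, we define
\[
\bar u(x):=\int u(x+\delta(x)\omega)\rho(\omega)\,d\omega,\qquad p(x):=\int\nabla u(z)k(x,z)\,dz .
\]
By the chain rule and $\int|\omega|\rho\le Cs$, it holds that $\bar u\in\A$ and
\begin{equation}\label{ubar}
\|\nabla\bar u\|_\infty\le2M,\qquad|\bar u-u|\le Cs\delta,\qquad|\nabla\bar u-p|\le Cs .
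\end{equation}
For a constant $\theta\in(0,1]$ to be fixed below, we introduce the local scales
\begin{equation}\label{scales}
r:=s\delta,\qquad\tau:=\theta^{-1}s\delta^{-1/3},\qquad\eta:=\theta r\tau=s^2\delta^{2/3}.
\end{equation}
They will be the averaging radius, the admitted error in the gradient, and the depth of the caps. Note that $s\le C\theta\tau$. Until $\theta$ is fixed, all constants are independent of $\theta$.

For $y\in\Omega$, let $\nu_y$ be the law of $\nabla u(z)+\tau(y)\beta$, where $z$ has density $k(y,\cdot)$, and $\beta$ is independent of $z$ and uniformly distributed in the unit ball. The barycenter of $\nu_y$ is $p(y)$. As $\nabla u(z)-p(y)$ and $\beta$ are independent and centered,
\begin{equation}\label{norm}
\|h\|_y:=\int|(\xi-p(y))\cdot h|\,d\nu_y(\xi)\sim\int|(\nabla u(z)-p(y))\cdot h|\,k(y,z)\,dz+\tau(y)|h| .
\end{equation}

Suppose that $|x-y|\le\vartheta r(y)$ with $\vartheta\le1$. Then $k(x,\cdot)$ and $k(y,\cdot)$ vanish outside $B(y,\delta(y))$. For $z$ in this ball,
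\[
\Big|\frac{|z-x|}{r(x)}-\frac{|z-y|}{r(y)}\Big|\le\frac{|x-y|}{r(x)}+\delta(y)\frac{s|x-y|}{r(x)r(y)}\le C\vartheta .
\]
Since $|\delta(x)/\delta(y)-1|\le\vartheta s$ and $c_se^{-\kappa/s}\le s$ for small $s$, it follows that
\[
|k(x,z)-k(y,z)|\le C\vartheta\big(k(y,z)+s\,\delta(y)^{-d}\big).
\]
We multiply by $|(\nabla u(z)-p(y))\cdot h|$, integrate over $B(y,\delta(y))$, and use \eqref{norm} and $s\le C\tau$. This results in
\begin{equation}\label{slow}
|(p(x)-p(y))\cdot h|\le C\vartheta\|h\|_y,\qquad\|h\|_x\le C\|h\|_y .
\end{equation}
By \eqref{ubar} and \eqref{slow}, we have $|(\nabla\bar u-p(y))\cdot h|\le C(\vartheta+\theta)\|h\|_y$ a.e.\ in $B(y,\vartheta r(y))$. Thus, the affine function $P_y(x):=\bar u(y)+p(y)\cdot(x-y)$ satisfies
\begin{equation}\label{flat0}
|\bar u(x)-P_y(x)|\le C(\vartheta+\theta)\|x-y\|_y\quad\textrm{if }|x-y|\le\vartheta r(y).
\end{equation}

\smallskip\noindent
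{\bf Step 3}. We construct a covering adapted to the norms \eqref{norm}. With $a$ and $A$ from Lemma \ref{cap}, let
\[
N:=\frac{2A+4}a,\qquad S_y(t):=\{x\in\R^d\mid\|x-y\|_y<t\eta(y)\}.
\]
By \eqref{scales} and \eqref{norm}, $S_y(N)\subset B(y,CN\theta r(y))$. In view of \eqref{flat0}, we can now fix $\theta$ so small that, for all $y\in\Omega$,
\begin{equation}\label{flat}
S_y(N)\subset B\big(y,\tfrac18r(y)\big),\qquad|\bar u-P_y|\le\eta(y)\quad\textrm{on }\overline{S_y(N)} .
\end{equation}
If $S_x(N)$ and $S_y(N)$ intersect, then $|x-y|\le\min\{r(x),r(y)\}$. Hence, by \eqref{slow}, the norms $\|\cdot\|_x/\eta(x)$ and $\|\cdot\|_y/\eta(y)$ agree up to a factor $C_1$ in either direction. We set $a':=a/(1+C_1)$ and $\Omega':=\{\delta\ge s^2\}$. For small $s$, we have $\tau\le\theta^{-1}s^{1/3}\le1$ on $\Omega'$, and so
\begin{equation}\label{inner}
\eta(y)\le r(y),\qquad B(y,ct\eta(y))\subset S_y(t)\quad\forall\,y\in\Omega' .
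\end{equation}
Let $\{y_j\}\subset\Omega'$ be a maximal family for which the sets $S_{y_j}(a')$ are pairwise disjoint. It is finite by \eqref{inner}. We abbreviate $S_j:=S_{y_j}(N)$, $\eta_j:=\eta(y_j)$, and so on. Then
\begin{equation}\label{cover}
\Omega'\subset\bigcup_jS_{y_j}(a),\qquad\sum_j\mathbf 1_{S_j}\le C .
\end{equation}
Indeed, if $y\in\Omega'$, then $S_y(a')$ meets some $S_{y_j}(a')$, whence $\|y-y_j\|_{y_j}<(1+C_1)a'\eta_j=a\eta_j$. Moreover, for all $j$ with $x\in S_j$, the disjoint sets $S_{y_j}(a')$ lie in $S_x(2C_1N)$ and each occupies a fixed fraction of its volume.

\smallskip\noindent
{\bf Step 4}. We insert the caps and estimate their second derivatives. Let $\phi_j$ be the function that Lemma \ref{cap} associates with the translate of $\nu_{y_j}$ by $-p(y_j)$, and let
\[
v_j(x):=P_{y_j}(x)+\eta_j\Big[\phi_j\Big(\frac{x-y_j}{\eta_j}\Big)-A-2\Big].
\]
The function $v_j$ is convex. By \eqref{cap2}, its gradient lies a.e.\ in the support of $\nu_{y_j}$, so that $|\nabla v_j|\le M+1\le2M$. From \eqref{cap1} and \eqref{flat}, we infer that
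\[
v_j<\bar u\ \textrm{ on }S_{y_j}(a),\qquad v_j>\bar u\ \textrm{ on }\p S_j,\qquad v_j\ge\bar u-(2A+3)\eta_j\ \textrm{ on }S_j .
\]
Consequently,
\[
v(x):=\min\big(\{\bar u(x)\}\cup\{v_j(x)\mid x\in S_j\}\big)
\]
defines a function $v\in\A$, and \eqref{ubar} and \eqref{inner} give
\begin{equation}\label{v}
\|\nabla v\|_\infty\le2M,\qquad|v-u|\le Cs\delta .
\end{equation}
The open set $U:=\{v<\bar u\}$ contains $\Omega'$ by \eqref{cover}. We split it into disjoint Borel sets $U_j\subset S_j$ with $v=v_j$ on $U_j$. On $U_j$, we have $\nabla v=\nabla v_j$ a.e.\ and, by \eqref{flat}, $\phi_j((x-y_j)/\eta_j)\le A+3$. Thus, \eqref{cap2} implies
\begin{equation}\label{dom}
\int_{U_j}F(\nabla v)\,dx\le C|S_j|\int F\,d\nu_{y_j}\quad\textrm{for all Borel functions }F\ge0 .
\end{equation}

Near a point $x\in U$, we have $v=\min_{j\in J}v_j$, where $J$ is the set of indices with $x\in S_j$ and $v_j(x)=v(x)$. The function
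\[
v-\sum_{j\in J}v_j=-\max_{j\in J}\sum_{i\in J\setminus\{j\}}v_i
\]
is concave near $x$. Hence $D^2v\le H:=\sum_j\mathbf 1_{S_j}D^2v_j$ on $U$, in the sense of matrix-valued measures. As $H$ and $H-D^2v$ are positive semidefinite,
\begin{equation}\label{hess}
|D^2v|\le2\tr H-\Delta v\quad\textrm{on }U .
\end{equation}
Each $S_j$ is convex and contains a ball of radius $c\eta_j$, so its perimeter is at most $C|S_j|/\eta_j$. The divergence theorem and \eqref{cover} yield
\begin{equation}\label{trH}
\tr H(\Omega)=\sum_j\Delta v_j(S_j)\le C\sum_j\frac{|S_j|}{\eta_j}\le C\int_\Omega\frac{dx}\eta\le Cs^{-2}.
\end{equation}

\smallskip\noindent
{\bf Step 5}. We prove that $I(v)\le I_0+Cs^\alpha$. By \eqref{Ew}, it suffices to show that
\begin{equation}\label{goal}
\int_\Omega G\,dx\le Cs^\alpha,\qquad G(x):=\fint_{|\zeta|<s}E\big((x,v(x))+\delta(x)\zeta,\nabla v(x)\big)\,d\zeta .
\end{equation}
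By \eqref{gl} and \eqref{v},
\[
G(x)\le C+C\fint_{|\zeta|<Cs}E\big((x,u(x))+\delta(x)\zeta,\nabla u(x)\big)\,d\zeta .
\]
Since $|\Omega\setminus U|\le Cs^2$, it follows from \eqref{Eu} that $\int_{\Omega\setminus U}G\le Cs^\alpha$.

Now let $x\in U_j$. The points $(x,v(x))+\delta(x)\zeta$, $|\zeta|<s$, fill a ball of radius $r(x)\sim r_j$ in $\R^{d+1}$. By \eqref{flat} and \eqref{v}, it is contained in the ball $\mathcal B_j$ with center $(y_j,u(y_j))$ and radius $C_2r_j$, for a suitable constant $C_2$. Hence $G(x)\le C\fint_{\mathcal B_j}E(X,\nabla v(x))\,dX$. Applying \eqref{dom} and then \eqref{gl}, we find
\begin{equation}\label{sum}
\int_UG\,dx\le C\sum_j|S_j|\tau_j^\alpha+C\sum_j|S_j|\int k(y_j,z)\fint_{\mathcal B_j}E(X,\nabla u(z))\,dX\,dz .
\end{equation}
The first sum is at most $C\int_\Omega\tau^\alpha\le Cs^\alpha$. In the second sum, we substitute $X=(z,u(z))+\delta(z)\zeta$ with $\zeta=(\omega,\lambda)$. If $k(y_j,z)\ne0$ and $X\in\mathcal B_j$, then $|z-y_j|<\kappa\delta(y_j)$, the ratio $\delta(z)/\delta(y_j)$ lies in $[\frac12,2]$, and
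\[
\delta(z)|\zeta|\le2M|z-y_j|+C_2r_j .
\]
This has three consequences:
\begin{gather*}
|\zeta|\le4M\kappa+Cs\le\tfrac12,\qquad k(y_j,z)\le Cr(z)^{-d}e^{-|\zeta|/(4Ms)},\\
S_j\subset B\big(z+\delta(z)\omega,Cr(z)\big).
\end{gather*}
By the last inclusion and \eqref{cover}, the sets $S_j$ that contribute for fixed $(z,\zeta)$ have total volume at most $Cr(z)^d$. Since $dX/|\mathcal B_j|\sim s^{-d-1}d\zeta$, the second sum in \eqref{sum} is bounded by
\[
Cs^{-d-1}\int_{|\zeta|\le1/2}e^{-|\zeta|/(4Ms)}\,\E_u(\zeta)\,d\zeta\le Cs^\alpha,
\]
where we have used \eqref{Eu}. This proves \eqref{goal}.

\smallskip\noindent
{\bf Step 6}. We conclude. Choose $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi=0$ on $\{\delta\le2s^2\}$, $\chi=1$ on $\{\delta\ge4s^2\}$, $|\nabla\chi|\le Cs^{-2}$, and $|D^2\chi|\le Cs^{-4}$. Let
\[
w:=g+\chi(v-g).
\]
The layer $\{0<\delta<4s^2\}$ has measure at most $Cs^2$, and $|v-g|\le Cs^2$ on it. Therefore, $\|\nabla w\|_\infty\le C$ and $|I(w)-I(v)|\le Cs^2$. Moreover, \eqref{hess} and \eqref{trH} imply
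\[
|D^2w|(\Omega)\le\int\chi\,d|D^2v|+C\le2\tr H(\Omega)+\int\nabla\chi\cdot\nabla v\,dx+C\le Cs^{-2}.
\]
This is assertion (i).

For (ii), we take $s=\eps^{1/(\alpha+2)}$, so that $\eps s^{-2}=s^\alpha$ and $\eps\le s^2$. The case $i=1$ is immediate from \eqref{core}. Let $w_\eps:=g+(w-g)*\varrho_\eps$, where $\varrho_\eps$ is a standard mollifier of radius $\eps$. Then $w_\eps\in\A$ has a bounded gradient, and
\[
\|w_\eps-w\|_{W^{1,1}(\Omega)}\le C\eps s^{-2},\quad\|D^2w_\eps\|_{L^1(\Omega)}\le Cs^{-2},\quad\|D^2w_\eps\|_{L^\infty(\Omega)}\le C\eps^{-1}.
\]
As $L$ is locally Lipschitz, $I(w_\eps)+\eps^2\|D^2w_\eps\|_{L^2(\Omega)}^2\le I_0+Cs^\alpha$, which settles $i=2$. Finally, the nodal interpolant $\Pi w_\eps\in\A_\eps$ has a bounded gradient and differs from $w_\eps$ by at most $C\eps$. For a point $x$ in a simplex $T$,
\[
|\nabla(\Pi w_\eps-w_\eps)(x)|\le C\eps\|D^2w_\eps\|_{L^\infty(T)}\le C\eps+C\eps^{1-d}|D^2(w-g)|(B(x,2\eps)).
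\]
Integration in $x$ gives $\|\Pi w_\eps-w_\eps\|_{W^{1,1}(\Omega)}\le C\eps s^{-2}$, and \eqref{rate} follows for $i=3$. \qed

\section{Proof of Theorem \ref{lower}}\label{sec:low}

{\bf Step 1}. We construct minimizing sequences. Both integrands are nonnegative. In case (ii), let $\Omega^-:=\{x\in\Omega\mid\sin(x_2/\ell)<0\}$ and
\[
v_n(x):=\min\big\{\dist(x_1,\tfrac1n\mathbb Z),\ \dist(x,\R^d\setminus\Omega^-)\big\}.
\]
Then $|\nabla v_n|\le1$, and $L^\ell(x,\nabla v_n)=0$ outside a set whose measure tends to zero. In case (i), we divide $\R^d$ into small cubes. In the cube $Q'$ with center $y$, we use the same formula with $x_1-y_2x_3$ in place of $x_1$ and $Q'\cap\Omega$ in place of $\Omega^-$. Outside a set of small measure, the integrand then equals $|x_2-y_2|^\alpha$. We let first $n\to\infty$ and then the side length tend to zero. In both cases, $I_0=0$, and Assumption \ref{A2} holds with $M=M(\Omega)$.

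\smallskip\noindent
{\bf Step 2}. Let $v$ be admissible in one of the three problems \eqref{m}. With $\ell=\eps^{1/(\alpha+2)}$, we write its total energy as $\gamma\ell^\alpha$. We have to show that $\gamma\ge c$, and we may assume that $\gamma\le1$. Let $W(\xi_1)$ denote the first term in \eqref{ex1} or \eqref{ex2}, respectively, and let $q:=\psi(\p_1v)$. We claim that
\begin{equation}\label{BV}
|Dq|(Q)\le C\eps^{-1}\gamma\ell^\alpha=C\gamma\ell^{-2}
\end{equation}
on a fixed small cube $Q$ centered at the origin with $2Q\subset\Omega$.

For $i=1$, this holds because $\psi$ is Lipschitz. For $i=2$, we note that $W\ge c$ on the support of $\psi'$. As in \cite{MM}, this gives $|\nabla q|\le C\eps^{-1}(W(\p_1v)+\eps^2|D^2v|^2)$. For $i=3$, let $Z:=\{\pm e_1\}$ in case (i) and $Z:=\{0,\pm e_1\}$ in case (ii). We choose $\beta\in(0,\frac14)$ so small that the difference of two vectors within distance $\beta$ of two distinct points of $Z$ is never parallel to a face normal. If $Q$ is small, then $L(x,\xi)\ge c$ whenever $x\in2Q$ and $\dist(\xi,Z)\ge\beta$. Now, $\nabla v$ can jump across a face only in the normal direction. So if $q$ jumps across a face that meets $Q$, then one of the two adjacent simplices carries an energy of at least $c\eps^d$. Counting these faces proves \eqref{BV}.

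Consider the difference quotient
\[
f(x):=\ell^{-2}\big(v(x+\ell^2e_1)-v(x)\big).
\]
Since $|t-\psi(t)|^2\le CW(t)$ for all $t\in\R$, we obtain from \eqref{BV} that
\begin{equation}\label{fq}
\|f-q\|_{L^1(Q/2)}\le\|\p_1v-q\|_{L^1(Q)}+\ell^2|Dq|(Q)\le C\sqrt\gamma .
\end{equation}

\smallskip\noindent
{\bf Step 3}. In case (i), we use the commutator argument from \cite{Ho67}. The vector fields $X:=\p_2$ and $Y:=\p_3+x_2\p_1$ have volume-preserving flows. Following $X$, $Y$, $-X$, and $-Y$, each for the time $\ell$, moves $x$ to $x+\ell^2e_1$. By H\"older's inequality and \eqref{ex1},
\[
\|f\|_{L^1(Q/2)}\le2\ell^{-1}\big(\|Xv\|_{L^1(Q)}+\|Yv\|_{L^1(Q)}\big)\le C\gamma^{1/\alpha}\le C\sqrt\gamma .
\]
In this case, $1-|\psi|\le CW$. Together with \eqref{fq}, it follows that
\[
|Q/2|\le\int_{Q/2}(1-|q|)\,dx+\|q\|_{L^1(Q/2)}\le C\sqrt\gamma .
\]

In case (ii), we write $\tilde f:=f(\cdot+\pi\ell e_2)$ and $\tilde q:=q(\cdot+\pi\ell e_2)$. Then
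\[
\|\tilde f-f\|_{L^1(Q/4)}\le2\pi\ell^{-1}\|\p_2v\|_{L^1(Q)}\le C\gamma^{1/\alpha}\le C\sqrt\gamma,
\]
and so $\|\tilde q-q\|_{L^1(Q/4)}\le C\sqrt\gamma$ by \eqref{fq}. Since $b(t-\pi)=b(-t)$, the last term in \eqref{ex2} shows that the integrals of $b(x_2/\ell)q^2$ and of $b(x_2/\ell)(1-\tilde q^2)$ over $Q/4$ are at most $\gamma$. Therefore,
\[
c\le\int_{Q/4}b(x_2/\ell)\,dx\le2\gamma+2\|\tilde q-q\|_{L^1(Q/4)}\le C\sqrt\gamma .
\]
In both cases, $\gamma\ge c$. \qed

\section{Applications}\label{sec:app}

We verify Assumption \ref{A2} for two classes of models. In both, $\alpha=2$.

\subsection{Variable wells}

\begin{Corollary}
Let $g\in W^{2,\infty}(\R^d)$, $a_1,\dots,a_n\in C^{1,1}_{\rm loc}(\R^{d+1};\R^d)$, and
\[
L(x,t,\xi)=\prod_{j=1}^n|\xi-a_j(x,t)|^2 .
\]
If some $u\in\A$ satisfies $\nabla u\in\operatorname{conv}\{a_1(x,u),\dots,a_n(x,u)\}$ a.e., then $m_i(\eps)=O(\eps^{1/2})$ for $i=1,2,3$. For $d\ge3$, this order cannot be improved, even for two wells that are affine in $x$.
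\end{Corollary}

\begin{proof}
We have $L^{**}\ge0$ and $L^{**}(x,u,\nabla u)=0$, so Lemma \ref{crit} and Theorem \ref{upper} apply with $I_0=0$. For $g=0$ and the wells $\pm(e_1-x_2e_3)$, it holds that $L\ge cL^{\rm tw}$ with $\alpha=2$. Hence Theorem \ref{lower} gives the matching lower bound.
\end{proof}

\subsection{Double-well problems with a force}

The next result covers the scalar double-well problem, $W(\xi)=|\xi-a_1|^2|\xi-a_2|^2$, which is a standard test case in numerical analysis (cf.\ \cite{CP}). It requires no information on the region occupied by microstructure.

\begin{Corollary}
Let $\Omega$ be convex, $g=0$, $\mu>0$, and $f\in C^{1,1}_{\rm loc}(\R^d)$. Let $W\in C^{1,1}_{\rm loc}(\R^d)$ satisfy $W(\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$, and let
\[
L(x,t,\xi)=W(\xi)+\frac\mu2|t-f(x)|^2 .
\]
Then $0\le m_i(\eps)-I_0\le C\eps^{1/2}$ for $i=1,2,3$ and all sufficiently small $\eps$.
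\end{Corollary}

\begin{proof}
We use the classical barrier method. Let $V_k$ be smooth, uniformly convex functions with bounded Hessians that converge locally uniformly to $W^{**}$. Let $u_k\in H^1_0(\Omega)$ solve
\[
-\dv DV_k(\nabla u_k)+\mu(u_k-f)=0 .
\]
For $x_0\in\p\Omega$, let $n$ be the inner unit normal of a supporting hyperplane, and set $\sigma:=n\cdot(x-x_0)$. We define $h(\sigma)$ by $h(0)=0$ and
\[
n\cdot DV_k(h'(\sigma)n)=n\cdot DV_k(0)+\mu\|f\|_{L^\infty(\Omega)}(\operatorname{diam}\Omega-\sigma).
\]
Then $h$ is a nonnegative supersolution in $\Omega$. Since $W^{**}$ is superlinear, $h'$ is bounded uniformly for large $k$. This barrier and the corresponding subsolution give $|u_k|\le C\delta$, where we may take $C\ge\|\nabla f\|_{L^\infty(\Omega)}$. Comparing $u_k(\cdot+z)-C|z|$ with $u_k$ on $\Omega\cap(\Omega-z)$, we obtain $|\nabla u_k|\le C$. By lower semicontinuity, a subsequence converges to a minimizer of the convexified problem over $\A$. Now Lemma \ref{crit} and Theorem \ref{upper} apply.
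\end{proof}

\section{Appendix: approximate calibrations}

We prove Lemma \ref{calib}. It is a dual form of the absence of a relaxation gap for scalar problems, which is known in closely related settings \cite{BF,KR}. We include the argument because we need it for a merely continuous nonconvex integrand on a Lipschitz domain.

For $\phi\in C_c^\infty(\R^{d+1};\R^d)$, let $\mathcal N_\phi(x,t,\xi):=\dv_x\phi(x,t)+\p_t\phi(x,t)\cdot\xi$. By the divergence theorem,
\[
\beta(\phi):=\int_\Omega\mathcal N_\phi(x,w,\nabla w)\,dx
\]
does not depend on $w\in\A$. Let $\mathcal P$ be the weakly-$*$ compact convex set of nonnegative measures on $K$ with mass $|\Omega|$. The minimax theorem gives
\begin{equation}\label{minimax}
\begin{aligned}
&\sup_\phi\Big\{|\Omega|\min_K(L-\mathcal N_\phi)+\beta(\phi)\Big\}\\
&\qquad=\min\Big\{\int L\,d\pi\ \Big|\ \pi\in\mathcal P,\ \int\mathcal N_\phi\,d\pi=\beta(\phi)\ \ \forall\,\phi\Big\}.
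\end{aligned}
\end{equation}
We show below that the right-hand side is at least $I_0$. We may then choose $\phi$ such that the expression in braces on the left, which we call $I_*$, is at least $I_0-\gamma$. The function
\[
E:=L-\mathcal N_\phi-\min_K(L-\mathcal N_\phi)
\]
is nonnegative on $K$ and satisfies \eqref{cal}. Inserting the sequence from Assumption \ref{A2} into \eqref{cal} shows that $I_*\le I_0$.

Let $\pi$ be admissible in \eqref{minimax}. We add to $\pi$ the image of Lebesgue measure on $\R^d\setminus\Omega$ under $x\mapsto(x,g(x),\nabla g(x))$. The resulting measure $\tilde\pi$ satisfies $\int\mathcal N_\phi\,d\tilde\pi=0$ for all $\phi$. Taking $\phi$ independent of $t$ for $|t|\le R_0$, we see that the $x$-marginal of $\tilde\pi$ has zero gradient, and hence is Lebesgue measure.

Next, we convolve $\tilde\pi$ with a mollifier of radius $\sigma$ in $x$ and a Gaussian of standard deviation $\sigma$ in $t$. The result has the form $\varrho(x,t)\,d\nu_{x,t}(\xi)\,dx\,dt$, with probability measures $\nu_{x,t}$ on $\overline{B(0,R_0)}$. The density $\varrho>0$ and the barycenter $\bar\xi(x,t)$ of $\nu_{x,t}$ are smooth, and
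\[
\int_\R\varrho(x,t)\,dt=1,\qquad\nabla_x\varrho+\p_t(\varrho\bar\xi)=0 .
\]
For $\lambda\in(0,1)$, we define the quantile function $w_\lambda$ by $\int_{-\infty}^{w_\lambda(x)}\varrho(x,t)\,dt=\lambda$. Differentiation gives $\nabla w_\lambda=\bar\xi(x,w_\lambda)$, so that $|\nabla w_\lambda|\le R_0$.

Let $\lambda\in[\sigma,1-\sigma]$ and $\sigma':=\sigma\sqrt{\log(1/\sigma)}$, with $\sigma$ small. The Gaussian tail bound yields $|w_\lambda|\le R_0+1$ everywhere, and $|w_\lambda-g|\le C\sigma'$ at all points at distance greater than $\sigma$ from $\Omega$. Since $\Omega$ is Lipschitz, the latter estimate extends to $\p\Omega$ with a larger constant. We correct the boundary values of $w_\lambda$ by a cutoff in the layer $\{\delta<\sigma'\}$. In this layer, we replace $\nu_{x,w_\lambda(x)}$ by the Dirac mass at the new gradient, which remains bounded. Lemma \ref{KP} then implies
\[
J_\lambda:=\int_\Omega\int L(x,w_\lambda(x),\xi)\,d\nu_{x,w_\lambda(x)}(\xi)\,dx\ge I_0-C\sigma' .
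\]
On the other hand, the substitution $t=w_\lambda(x)$, $d\lambda=\varrho\,dt$, shows that $\int_\sigma^{1-\sigma}J_\lambda\,d\lambda\to\int L\,d\pi$ as $\sigma\to0$. Hence $\int L\,d\pi\ge I_0$. \qed

\end{document}
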